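\documentclass[a4paper,11pt]{amsproc}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[INTEGRABLE REEB FLOWS]{INTEGRABLE REEB FLOWS ON WEINSTEIN FILLABLE CONTACT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Weinstein fillable contact manifold, in particular the co-sphere bundle of every closed manifold, carries a Reeb flow that is completely integrable by means of smooth integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Reeb flow of a contact form on a closed $(2n+1)$-dimensional manifold is {\it completely integrable} if it has $n$ smooth integrals that commute with respect to the Jacobi bracket and are independent on an open dense set. The geometry of such a flow near a regular torus is well understood, through the work of Banyaga and Molino \cite{BM}, Khesin and Tabachnikov \cite{KT} and Jovanovi\'c \cite{J}. This local theory does not tell us which contact manifolds carry an integrable Reeb flow.

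For geodesic flows, this is the classical problem of topological obstructions to integrability (see the survey \cite{BJ2}). When the integrals are analytic, the obstructions are strong. By theorems of Kozlov \cite{Ko} and Taimanov \cite{Ta}, the fundamental group of the configuration space $Q$ is almost Abelian. Recently Chen and Jiang \cite{CJ} and Liu, Liu and Zhang \cite{LLZ} proved that the topological entropy vanishes, so that a simply connected $Q$ is rationally elliptic. When the integrals are only smooth, the examples of Butler \cite{Bu} and of Bolsinov and Taimanov \cite{BT} show that the conclusions on the fundamental group and the entropy fail. Those examples are very special torus bundles. They leave open whether smooth integrability restricts the topology of $Q$ at all.

The known integrable Reeb flows are also special. They include the flows on toric and $K$-contact manifolds \cite{BM, JJ} and on some three-dimensional open books \cite{vK}. Geiges, Hedicke and Sa\u{g}lam \cite{GHS} proved that a closed 3-manifold has a Reeb flow with a Morse--Bott integral if and only if it is a graph manifold.

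\subsection{}
We prove that the boundary of every Weinstein domain, of any dimension, has a contact form with completely integrable Reeb flow. The same holds for every open book with Weinstein pages whose monodromy is a product of positive and negative Dehn twists, and for every closed co-oriented contact 3-manifold (Theorem \ref{MAIN}).

Consequently, {\it every} closed manifold $Q$ has a positive, fiberwise homogeneous Hamiltonian on $T^*Q\setminus 0$ that is Liouville integrable (Corollary \ref{COT}). So, within contact geometry, the topology of the configuration space is never an obstruction to smooth integrability.

For most $Q$ every Reeb flow on the co-sphere bundle has positive entropy \cite{MS}. The chaotic set cannot be removed, and we have to make it nowhere dense. The proof has three parts.

In sections 3 and 4 we construct, in a prescribed isotopy class, an area preserving map of a surface with a dense set of integrable islands. The islands can be chosen so that a given flat bundle has trivial holonomy along each of them (Theorem \ref{SURF}). We start with a pseudo-Anosov map, slowed down as in \cite{Ka, GK}, and add one island at a time. A small perturbation can have a large effect on orbits that stay long near a saddle, a principle familiar from \cite{GTS, BeT}. The difficulty is to create the island without creating any other invariant open set.

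In section 5 we represent an arbitrary product of Dehn twists as an automorphism of a flat symplectic bundle over a planar surface, cut off near the boundary of the fiber (Proposition \ref{FLAT}). Together with Theorem \ref{SURF}, this gives integrability outside the cut-off region.

Finally, in section 6 we change the contact form in the cut-off region so that the Reeb flow there runs along the boundary of the fiber. That boundary is again Weinstein fillable, and we conclude by induction on the dimension.

\section{Integrable contact forms and open books}

\subsection{}
All objects are of class $C^\infty$. Let $\alpha$ be a contact form on $M^{2n+1}$, with Reeb vector field $Z$ and Jacobi bracket $[\cdot,\cdot]$.

\begin{definition}
A {\it tube} of $\alpha$ is an open set $U\subset M$ with a proper submersion $\pi$ onto a ball in $\R^n$, such that the fibers are connected and $d\alpha$ vanishes on them. The form $\alpha$ is {\it integrable} if the union of its tubes is dense.
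\end{definition}

The fibers have dimension $n+1$. Hence they are tangent to $Z$ and meet $\ker\alpha$ in Lagrangian subspaces, so the components of $\pi$ are commuting integrals. By \cite[Theorem 5]{J}, the fibers are tori, and near each of them
\begin{equation}\label{aa}
\alpha=\sum_{\nu=0}^n y_\nu d\theta_\nu,\qquad Z=\sum_{\nu=0}^n z_\nu\frac{\partial}{\partial\theta_\nu},\qquad \sum_{\nu=0}^n z_\nu dy_\nu=0.
\end{equation}
Here $y_\nu,z_\nu$ are functions on the base and $(y_0,\dots,y_n)$ has rank $n$. Note that a tube of $\alpha$ is also a tube of $\alpha/K$ whenever the function $K>0$ is constant on its fibers.

The next lemma justifies the terminology. The gluing of integrals follows \cite{BJ1}.

\begin{lemma}\label{GLUE}
If $M$ is closed and $\alpha$ is integrable, then there are functions $f_1,\dots,f_n$ on $M$, independent on an open dense set, with $[1,f_i]=[f_i,f_j]=0$.
\end{lemma}

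\begin{proof}
We first show that every nonempty invariant open set $O$ contains a tube. Choose a chart \eqref{aa} over a ball contained in $\pi(O\cap U)$. Shrink the ball until the lattice of integer relations satisfied identically by the $z_\nu$ stops growing. After an integer linear change of angles and a further shrinking, we have $z_\nu\equiv0$ for $\nu>k$ and $z_0\neq0$, and each integer relation among $z_0,\dots,z_k$ holds only on a nowhere dense set. Then $y_1,\dots,y_n$ are coordinates on the base, and $y_0$ depends only on $y_1,\dots,y_k$.

By Baire's theorem, $z_0,\dots,z_k$ are rationally independent at some point $(\theta^*,y^*)\in O$. So $O$ contains the whole $(\theta_0,\dots,\theta_k)$-torus through that point. Near this torus the functions
$$
y_1,\dots,y_k,\qquad (y_\nu-y^*_\nu)^2+(\theta_\nu-\theta^*_\nu)^2\quad (\nu>k)
$$
define a tube contained in $O$.

Take a maximal family of disjoint tubes $(U_j,\pi_j)$ over the unit ball, each extending to a tube over a larger ball. By the above, their union is dense. Put $G(x)=e^{-1/(1-|x|^2)}x$ and extend $G\circ\pi_j$ by zero. If $\varepsilon_j>0$ decrease fast enough, the map $(f_1,\dots,f_n)=\sum_j\varepsilon_j\,G\circ\pi_j$ is smooth and has the required properties.
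\end{proof}

\subsection{}
Let $f$ be a symplectomorphism. A {\it tube of $f$} is an open set $U$, properly fibered over a ball by connected Lagrangian submanifolds, such that for some $N$ the sets $U,\dots,f^{N-1}(U)$ are disjoint and $f^N$ preserves every fiber. The identity has a small tube through every point, given by products of circles in a Darboux chart. By reduction, every free orbit of a Hamiltonian circle action lies in a tube of the identity with invariant fibers.

Let $(W,\lambda)$ be a Liouville domain. Suppose that $f$ is the identity near $\partial W$ and $f^*\lambda-\lambda=dh$, with $h=0$ near $\partial W$. For a large constant $C$, the form $dt+\lambda$ descends to the mapping torus
$$
W_f=(W\times\R)\big/\,(x,t)\sim(f(x),t-C-h(x)).
$$
Its Reeb flow has return map $f$, so the tubes of $f$ suspend to tubes of $dt+\lambda$. The {\it open book} with page $W$ and monodromy $f$ is obtained by attaching $\partial W\times D^2$ with a contact form $h_1(r)\lambda|_{\partial W}+h_2(r)d\phi$. If $\lambda|_{\partial W}$ is integrable, then so is this form: multiply the tubes of $\lambda|_{\partial W}$ by annuli fibered by the circles $r=\mathrm{const}$. We obtain the following statement.

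\begin{lemma}\label{BOOK}
Suppose that $\lambda|_{\partial W}$ is integrable, and that $(dt+\lambda)/K$ is integrable for a positive function $K$ on $W_f$ equal to $1$ near the boundary. Then the contact structure of the open book has an integrable contact form.
\end{lemma}

We shall use two known results.
\begin{itemize}
\item[(G)] (Giroux \cite{Gi}.) The contact manifold of an open book does not change under compactly supported Hamiltonian isotopies of $f$, or when $W$ is enlarged within its completion. If $\dim W=2$, it depends only on the smooth isotopy class of $f$ relative to $\partial W$. Every closed connected co-oriented contact 3-manifold is an open book with $\partial W$ connected.
\item[(GP)] (Giroux and Pardon \cite{GP}.) Every Weinstein domain is deformation equivalent to the total space of a Weinstein Lefschetz fibration. Hence its boundary is an open book with Weinstein page, whose monodromy is a product of Dehn twists along parametrized Lagrangian spheres.
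\end{itemize}

\section{Surface maps and holonomy}

\subsection{}
Let $\Sigma$ be a compact connected oriented surface, $\partial_0$ a boundary component and $o\in\partial_0$. Let $\sigma$ be a diffeomorphism equal to the identity near $\partial_0$. For each other boundary component we assume that either $\sigma$ is the identity near it, or $\sigma$ exchanges it with another component and $\sigma^2$ is the identity near both.

Let $\hol:\pi_1(\Sigma,o)\to G$ be an epimorphism with $\hol\circ\,\sigma_*=\hol$, and let $\tilde\Sigma$ be the associated $G$-covering. A map $\varphi$ isotopic to $\sigma$ relative to $\partial_0$ has a lift $\tilde\varphi$ that fixes all points over $o$ and commutes with $G$.

\begin{definition}
An {\it island} of $\varphi$ is an open disc $\Delta$ such that, for some $N$, the discs $\Delta,\dots,\varphi^{N-1}(\Delta)$ are disjoint, $\Delta$ minus a point is fibered by $\varphi^N$-invariant circles, and the lifts of $\Delta$ are $\tilde\varphi^N$-invariant.
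\end{definition}

\begin{theorem}\label{SURF}
There exist an area form on $\Sigma$, an area preserving diffeomorphism $\varphi$ isotopic to $\sigma$ relative to a neighborhood of $\partial\Sigma$, and an invariant collar of $\partial\Sigma$, such that

(i) $\varphi$ is the identity on the collar of $\partial_0$, and the first return map to the collar of any other component has the form $(I,\theta)\mapsto(I,\theta+\psi(I))$;

(ii) the union of the islands is dense in the complement of the collar.
\end{theorem}

The proof occupies this section and the next.

\subsection{}
Collapse the boundary components to marked points, and let $P$ be the image of $\partial_0$. Consider a pseudo-Anosov class relative to $\partial_0$ with no twisting at $\partial_0$, that is, with zero fractional Dehn twist coefficient. It fixes the separatrices at $P$.

A {\it quadrant} $\mathsf Q$ at $P$ is a sector between a stable separatrix $W^s$ and an adjacent unstable separatrix $W^u$. By a {\it homoclinic orbit} we always mean an orbit $\gamma\subset W^u\cap W^s$. Fix a lift $\tilde{\mathsf Q}$. The lift of $\gamma$ that leaves $\tilde{\mathsf Q}$ arrives at $g\tilde{\mathsf Q}$ for some $g\in G$, and we put $\hol(\gamma)=g$.

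\begin{lemma}\label{PA}
After finitely many points of $\Sigma$ are marked, there is a pseudo-Anosov class with no twisting at $\partial_0$ that becomes the class of $\sigma$ when these points are forgotten. It has a quadrant $\mathsf Q$ at $P$ such that finitely many elements $\hol(\gamma)$ generate $G$ as a semigroup.
\end{lemma}

\begin{proof}
{\it Step 1 (two curves).} Let $\Gamma=\Gamma^{-1}\ni1$ be a finite generating set of $\pi_1(\Sigma,o)$, and let $\partial$ be the class of $\partial_0$. Take two simple arcs $a_u,a_s$ from points of $\partial_0$ near $o$ to interior points $P_u,P_s$. Drag finitely many points of $a_u$ across $a_s$ along suitable paths. In this way we arrange that every element
\begin{equation}\label{loops}
\partial^i g\,\partial^j,\qquad g\in\Gamma,\quad |i|,|j|\le5,
\end{equation}
is represented by a loop that follows $a_u$ to a transversal crossing and returns along $a_s$.

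The graph $\partial_0\cup a_u\cup a_s$ carries $\pi_1(\Sigma)$. So its complementary regions are discs and annuli around boundary components. Mark $P_u$, $P_s$ and one point in every disc, and isotope $\sigma$ so that it fixes these points. Let $c_u$ and $c_s$ bound neighborhoods of $\partial_0\cup a_u$ and $\partial_0\cup a_s$. These two curves fill the marked surface. The Dehn twists $T_u,T_s$ along them become the boundary twist $T_0$ when the new marked points are forgotten.

\medskip

{\it Step 2 (the action on rays).} Give the punctured surface a complete hyperbolic metric of finite area. The geodesic rays issuing from a fixed lift of the cusp $P$ form a line $\R$. Mapping classes relative to $\partial_0$ act on this line, and $T_0$ acts as $x\mapsto x+1$.

The curve $c_u$ bounds a disc with the two punctures $P,P_u$. This disc contains only one class of simple arcs from $P$ to $c_u$. Hence all simple rays crossing $c_u$ lie in $\Int I_u+\Z$, where $I_u$ is the closed interval cut out by one lift of $c_u$. The powers $T_u^K$, $K\to+\infty$, contract $\Int I_u$ to an endpoint $e_u$. In the same way $T_s^{-K}$ repels from one endpoint $e_s$ of $I_s$ and contracts to the other endpoint $e_s'$. These endpoints are simple rays that spiral onto $c_u$ or $c_s$.

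Choose small open intervals $J\ni e_u$ and $J'\ni e_s$. Let $\Omega$ be the component of $\R\setminus(J'+\Z)$ containing $J$. Let $\mathcal R$ be the invariant set of simple rays that cross every essential simple closed curve. Call a class {\it contracting} if it maps $\mathcal R\cap\Omega$ into $J$. Products of contracting classes are contracting.

Let $\psi$ be $\sigma$ or the identity. For large $K$, the twist $T_s^{-K}$ maps $\mathcal R\cap\Omega$ close to one translate of $e_s'$. The curves $\psi(c_s)$ and $c_u$ intersect, since they enclose $P$ together with different punctures. So $\psi(e'_s)\in\Int I_u+\Z$. Hence there is an integer $k$ such that $T_u^{K'}\psi T_s^{-K}$ maps $\mathcal R\cap\Omega$ into $J+k$ for all large $K,K'$. The class
$$
\psi_K=T_0^{-k}\,T_u^{K+k}\,\psi\,T_s^{-K}
$$
is therefore contracting. It becomes $\psi$ when the new marked points are forgotten.

For $\psi=\mathrm{id}$ we get a pseudo-Anosov class $\chi$, by Thurston's construction \cite{Th}. Fix it, and let $\lambda^u,\lambda^s$ be its laminations. As $K\to\infty$, $\sigma_K(\lambda^u)$ converges projectively to $c_u$. So $\sigma_K(\lambda^u)\ne\lambda^s$ for large $K$. By the north--south dynamics of $\chi$ (see \cite{Iv}), the contracting class $\varphi_*=\chi^N\sigma_K$ is pseudo-Anosov for large $N$.

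\medskip

{\it Step 3 (the quadrant).} If $J,J'$ are small, there is a ray in $(\mathcal R\cap\Omega)\setminus J$. Its forward orbit under $\varphi_*$ lies in $J$, and its backward orbit lies in $J'+\Z$. The two limits are consecutive fixed points on $\R$. By Nielsen--Thurston theory \cite{CB, HT}, there is no twisting at $\partial_0$, and the limits are the ends of adjacent lifted separatrices $\tilde W^u,\tilde W^s$. These bound the quadrant $\tilde{\mathsf Q}$.

The spiral $e_u$ runs along the whole of $a_u$, and $e_s$ runs along the whole of $a_s$. So the spirals cross near every crossing of the arcs. These finitely many crossings persist for rays in $\bar J$ and $\bar J'$. The loops that they define differ from the loops \eqref{loops} by fixed powers of $\partial$ on the two sides. The exponents are at most $5$ in absolute value, because each spiral is at distance less than $1$ from a lift of its arc, and the same bound holds between the two lifted arcs and between the two separatrices. Thus $\tilde W^u$ meets $\hol(g)\tilde W^s$ for every $g\in\Gamma$.
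\end{proof}

\section{Area preserving maps with dense islands}

\subsection{Opening a parabolic point}
In the plane with coordinates $z=(q,p)$, the {\it slope} of a vector is $\delta p/\delta q$. Let $\mathcal K$ be the cone $\delta q\,\delta p\geq0$.

\begin{lemma}\label{WELL}
Let $\Phi$ be a germ of an area preserving map that fixes $0$ and preserves $\mathcal K$. Suppose that $D\Phi(0)(\delta q,\delta p)=(\delta q+b\,\delta p,\delta p)$ with $b>0$, and that
\begin{equation}\label{margin}
\text{the slope of } D\Phi(z)\partial_q \text{ is at least } c|z|^2,\qquad c>0.
\end{equation}
Let $\epsilon>0$ and $k$ be given, and let $O$ be a sufficiently small disc about $0$. Then there is an area preserving map $\Phi'$, arbitrarily $C^k$-close to $\Phi$ and equal to $\Phi$ outside a compact subset of $O$, with the following properties.

(i) The orbits contained in $O$ fill a closed disc. Its interior minus a point is fibered by invariant circles.

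(ii) If an orbit enters $O$ with a tangent vector in $\mathcal K$, then the slope is at least $-\epsilon$ while the orbit stays in $O$, and the vector is in $\mathcal K$ when the orbit leaves. The same holds for the inverse map, with the signs of the slopes reversed.
\end{lemma}

\begin{proof}
{\it Step 1 (normal form).} Rescale so that $b=1$, and write $\Phi=(q+p+f,\,p+g)$. By \eqref{margin}, $g$ has no terms $q^2$ and $qp$, and it has a term $\kappa q^3$ with $\kappa>0$. Preservation of area then shows that $f$ has no term $q^2$.

Give $q,p$ the weights $1,2$. Formally, $\Phi$ is the time-one map of a Hamiltonian \cite{Tak}, which must be $p^2/2-\kappa q^4/4$ plus terms of higher weight. All higher terms divisible by $p$ lie in the image of $p\,\partial_q$. They can therefore be removed by symplectic changes of coordinates tangent to the identity. So, in suitable {\it normal coordinates}, $\Phi$ agrees to any given order with the time-one map of
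$$
H=p^2/2+U(q),\qquad U=-\kappa q^4/4+O(q^5).
$$
Cutting off the difference of the generating functions gives a $C^k$-small perturbation $\Phi_1$. It equals this time-one map on a small disc $O_1\subset O$, and it satisfies \eqref{margin} with $c/2$. Condition \eqref{margin} says that the generating function of $\Phi_1$ is strictly convex. Hence $qp$ increases along orbits, and $0$ is the only orbit of $\Phi_1$ contained in $\bar O$.

\medskip

{\it Step 2 (comparison of cones).} Let $\mathcal K'$ be the cone of nonnegative slopes in the normal coordinates. Since $U''<0$ for $q\ne0$, the map $\Phi_1$ preserves $\mathcal K'$ strictly in $O_1\setminus0$.

Take a nonzero vector $v\in\mathcal K$ at a point of a stable separatrix. The product $\delta q\,\delta p$ of its images $v_n$ is positive and does not decrease. Since $X_H\to0$ along the separatrix, $v$ is not tangent to it. Preservation of area then gives $|v_n|\to\infty$. If $v_n$ never entered $\mathcal K'$, then $|\delta q|$ would decrease in the normal coordinates. As the slopes of $v_n$ are bounded, this is impossible.

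Thus $\mathcal K$ is eventually mapped into the interior of $\mathcal K'$ along the stable separatrices. Reversing time, we see that $\mathcal K'$, taken close enough to $0$, is eventually mapped into the interior of $\mathcal K$ along the unstable separatrices. By continuity there is a disc $O_2\subset O_1$ about $0$ such that the same holds for every orbit on its way to $O_2$, and on its way from $O_2$. It remains to perturb $H$ inside $O_2$ and to prove (ii) for $\mathcal K'$.

\medskip

{\it Step 3 (a well).} Write $U=-x^4$, where $x(q)$ is a local coordinate. Put $H_\varepsilon=H+2\varepsilon x^2\chi$, where the cut-off $\chi$ is supported well inside $O_2$ and equals $1$ near $0$. Let $\Phi'$ be the resulting map. Near $0$ the potential is $U_\varepsilon=\varepsilon^2-(x^2-\varepsilon)^2$. For small $\varepsilon$, all orbits contained in $O$ are close to $0$. They fill the disc $\{x^2\le\varepsilon,\ H_\varepsilon\le\varepsilon^2\}$, which proves (i).

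Away from $0$, the strict invariance of $\mathcal K'$ persists. Near $0$ the slope $m$ obeys $\dot m=-U_\varepsilon''-m^2$, and $U_\varepsilon''<0$ for $x^2\geq\varepsilon$. So invariance can fail only in the strip $x^2\le\varepsilon$. An orbit that enters this strip has $H_\varepsilon>\varepsilon^2$ and crosses it. The slope $-U_\varepsilon'/p$ of the orbit itself solves the same equation. It is $O(\sqrt\varepsilon)$ in the strip and vanishes on both sides. Hence a solution with $m\geq0$ at the entrance satisfies $m\geq-O(\sqrt\varepsilon)$ in the strip and $m\geq0$ at the exit. The argument for the inverse map is symmetric.
\end{proof}

\subsection{The initial map}
Let $\varphi_*$ be the pseudo-Anosov map of Lemma \ref{PA}, with dilatation $\Lambda=e^l$. Near a singular or marked point the surface is a union of quadrants $\{u,s\geq0\}$. There $\varphi_*$ is an isometry composed with the time-$l$ map of the flow $(e^tu,e^{-t}s)$. Fix $d$ such that this description holds in disjoint discs of radius $\Lambda^2d$.

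We slow the flow down at all these points. Let $\delta\ll d$. Choose a convex function $h(I)$ with $h=e^{-1/I}$ for small $I>0$, and $h'=1$ where $h\geq\delta^2/2$. Define $I$ by $(u^2+s^2)/2=h(I)$, and let $\theta$ be the polar angle. Replace the area form by $dI\wedge d\theta$, and replace the linear flow by the Hamiltonian flow of
$$
y=us=h(I)\sin2\theta.
$$
The orbits of the flow remain the same, and their speed is multiplied by $h'(I)$.

The Hamiltonian is flat at $I=0$. So the new map is smooth, whether we regard $\{I=0\}$ as a point or as a circle. At the former boundary components we keep the circle and attach a collar $I\le0$. On the collar of $\partial_0$ we take the identity. On the other collars we take twists that restore $\sigma$ near $\partial\Sigma$, together with its isotopy class. The resulting map satisfies item (i) of Theorem \ref{SURF}.

A {\it visit} of an orbit is its motion through a quadrant along a hyperbola of {\it level} $y\in(0,\delta^2)$. Let $X=\log s$ at an iterate before the slowed region, and $X'=\log u$ at an iterate after it. Both numbers are defined modulo $l$, and
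\begin{equation}\label{visit}
X+X'+T(y)\equiv0,\qquad T(y)=-\log y+\int_{-\infty}^{\infty}\big((h^{-1})'(y\cosh2t)-1\big)\,dt.
\end{equation}
Put $a=-T'$. Since $h$ is convex, $a\geq1/y$. For small $E$ we have $(h^{-1})'(E)=1/(E\log^2E)$. Differentiation under the integral sign and dominated convergence give, as $y\to0$,
\begin{equation}\label{asym}
a(y)\sim\frac{\pi}{2y^2\log^2y},\qquad a^{(j)}(y)=O(y^{-2-j}).
\end{equation}

For a tangent vector at a visit, write $\xi=dX$, $\xi'=dX'$, $\eta=dy$ and $r=\xi/\eta$. Then $\xi+\xi'=a\eta$. A {\it passage} is an orbit segment from one visit to a later one. It is an {\it excursion} if the two visits are consecutive. The map $(X',y)\mapsto(X_+,y_+)$ along a passage preserves area. If $B=\partial y_+/\partial X'\neq0$, its derivative has the form $\eta_+=B(\xi'+b^-\eta)$, $\xi_+=b^+\eta_+\pm\eta/B$. Therefore
\begin{equation}\label{ric}
r_+=b^+\pm\frac1{B^2(a-r+b^-)}.
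\end{equation}
For passages from $\mathsf Q$ to $\mathsf Q$ the sign is $+$, and there is a local generating function $S(y,y_+)$:
\begin{equation}\label{gen}
X'=S_1,\quad X_+=S_2,\qquad S_{11}=-b^-,\quad S_{12}=1/B,\quad S_{22}=b^+.
\end{equation}
Here the lower indices denote partial derivatives. A transversal homoclinic orbit $\gamma$ is a limiting passage with $y=y_+=0$. It has well defined numbers $X'(\gamma)$ at its start and $X(\gamma)$ at its end, as well as $B(\gamma)$ and $b^\pm(\gamma)$.

\subsection{Choice of constants}
For a homoclinic orbit of $\varphi_*$ that goes from $(u,0)$ to $(0,s)$ in $n$ steps, $|B|=\Lambda^nus$. Thus only finitely many homoclinic orbits have $|B|$ below a given bound. Let $\gamma_1$ minimize $|B|$, and choose $\gamma_2$ with $|B(\gamma_2)|>|B(\gamma_1)|$. Put
\begin{gather*}
c_i=|B(\gamma_i)|^{-1},\qquad a_*=\sqrt{c_1^2+c_2^2},\qquad \nu=\frac{a_*-c_1}{10},\qquad B_0=\frac{d^2}{2\Lambda^2},\\
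R=c_1+3\nu+\frac1{5\nu B_0^2},\qquad A=3R+6\nu+\frac1{\nu B_0^2}+1.
\end{gather*}
Let $\mathcal S$ be the finite set of homoclinic orbits with $|B|\le2/\nu$. It contains $\gamma_1$ and $\gamma_2$. Let $\mathcal X=\{X(\gamma')+X'(\gamma'')\mid\gamma',\gamma''\in\mathcal S\}$. Distinct homoclinic orbits have distinct values of $X$, and distinct values of $X'$. So we can choose $\gamma_3$ with
\begin{equation}\label{ends}
X(\gamma_3)+X'(\gamma_1)\notin\mathcal X,\qquad X(\gamma_2)+X'(\gamma_3)\notin\mathcal X.
\end{equation}

Before slowing down, we compose $\varphi_*$ with a small Hamiltonian diffeomorphism supported near one point of $\gamma_1$ outside the discs of radius $\Lambda d$. We take it to be a translation along $W^s$ near that point. Among the numbers $X,X'$ of the orbits in $\mathcal S$, it changes only $X(\gamma_1)$. So we may assume that
\begin{equation}\label{middle}
X(\gamma')+X'(\gamma'')\not\equiv X(\gamma_1)+X'(\gamma_2)\quad\text{for } \gamma',\gamma''\in\mathcal S,\ (\gamma',\gamma'')\neq(\gamma_1,\gamma_2).
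\end{equation}
Put $\kappa_0=0$ and choose generic positive numbers $\kappa_1,\kappa_2,\kappa_3$. Since $|B(\gamma_1)|\ne|B(\gamma_2)|$, the sixteen numbers
\begin{equation}\label{kappa}
\kappa_i/B(\gamma_1)+\kappa_j/B(\gamma_2),\qquad 0\le i,j\le3,
\end{equation}
are distinct.

Given a small $\varepsilon>0$, we take the perturbation so small that the cone $|ds|\le\varepsilon|du|$ is preserved and expanded by at least $\sqrt\Lambda$. We require the same of the cone $|du|\le\varepsilon|ds|$ for the inverse map. Last of all we choose $\delta$, and denote the slowed map by $\varphi_0$. If $\varepsilon$, the perturbation and $\delta$ are small enough, the following properties hold.

\begin{itemize}
\item[(a)] Every excursion has $|B|\geq B_0$ and $|b^\pm|\le\nu/10$.
\item[(b)] Call an excursion from $\mathsf Q$ to $\mathsf Q$ {\it strong} if $|B|\le1/\nu$. Every strong excursion follows an orbit of $\mathcal S$ and has $|B|^{-1}\le c_1+\nu$.
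\item[(c)] The orbits in $\mathcal S$, the orbit $\gamma_3$ and the orbits given by Lemma \ref{PA} persist and make no visits. The same is true of one transversal connection from each unstable separatrix to $W^s$, and one from $W^u$ to each stable separatrix.
\item[(d)] Every sufficiently long curve tangent to the cone $|ds|\le\varepsilon|du|$ meets $W^s$.
\end{itemize}

Indeed, where $u\in[d/\Lambda,d]$, the hyperbola of a visit is tangent to the first cone. Where $s\in[d/\Lambda,d]$, it is tangent to the second cone. The $n$ steps of an excursion between these two places avoid the slowed regions. Hence $|b^\pm|\le2\varepsilon\Lambda^2/d^2$ and $|B|\geq B_0\Lambda^{n/2}$. This gives (a), and (b) follows by compactness. Property (c) concerns finitely many transversal orbits. Property (d) follows from the minimality of the unstable foliation of $\varphi_*$.

\subsection{The inductive step}
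We construct maps $\varphi_k$, each with one more periodic island than the previous one. Apart from the use of Lemma \ref{WELL}, step $k$ changes only the function $T$ of the quadrant $\mathsf Q$, in three short intervals of levels. Suppose that $\varphi_{k-1}$ has a transversal homoclinic orbit through a given open set $V$.

\medskip

{\it Step 1 (a cycle with trivial holonomy).} Two transversal homoclinic orbits $\gamma',\gamma''$ can be joined through a visit to $\mathsf Q$. Indeed, $T(y)\to\infty$, so equation \eqref{visit} for that visit has solutions $y\to0$. We get transversal homoclinic orbits $\gamma'\gamma''$ with $B\sim a(y)B(\gamma')B(\gamma'')$. Their numbers $X',b^-$ tend to those of $\gamma'$, and their numbers $X,b^+$ tend to those of $\gamma''$. Holonomies multiply.

Using Lemma \ref{PA}, form a homoclinic orbit $\gamma$ that begins and ends with $\gamma_3$, passes through $V$, and satisfies $\hol(\gamma_1)\hol(\gamma_2)\hol(\gamma)=1$. Replacing $\gamma$ by $\gamma\gamma_1\gamma_2\gamma$ if necessary, we have $B(\gamma_1)B(\gamma_2)B(\gamma)>0$. We take the joining visits lower than all intervals used before. We also take them so low that $X(\gamma)$ and $X'(\gamma)$ are within $\delta^2$ of $X(\gamma_3)$ and $X'(\gamma_3)$, and that
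\begin{equation}\label{smallc}
|b^\pm(\gamma)|\le\frac\nu5,\qquad c:=|B(\gamma)|^{-1}<\frac{\nu c_2}{10c_1}.
\end{equation}

\medskip

{\it Step 2 (a degenerate convex action).} Let $\tau=\tau_k$ be small. In particular, it is much smaller than $\tau_{k-1}$ and than the levels of all visits of $\gamma$. The symbol $o(1)$ will refer to $\tau\to0$. Put
$$
y_i=\kappa_i\tau,\qquad w=\tau/|\log\tau|,\qquad z_i=(y-y_i)/w,\qquad i=1,2,3,
$$
with indices taken modulo $3$. Let $S^1,S^2,S^3$ be the generating functions \eqref{gen} of the passages that follow $\gamma_1,\gamma_2,\gamma$. We choose functions $U_i^\pm$ near $y_i$ and set
$$
\cA^i(y,y_+)=U_i^+(y)+U_{i+1}^-(y_+)-S^i(y,y_+).
$$
Each $(U_i^\pm)''$ is to be a monic quadratic polynomial in $z_i$. Let $(v_1,v_2,v_3)=(c_1,a_*,c_2)$. At the center $(y_i,y_{i+1})$ we require
\begin{equation}\label{center}
d\cA^i=0,\quad \cA^i_{11}=|S^i_{12}|\frac{v_{i+1}}{v_i},\quad \cA^i_{22}=|S^i_{12}|\frac{v_i}{v_{i+1}},\quad d(\det\mathrm{Hess}\,\cA^i)=0.
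\end{equation}
The first condition fixes $(U_i^\pm)'(y_i)$. The next two fix the constant terms of the polynomials. The last one fixes their linear coefficients, which are $O(w)$.

As $\tau\to0$, the determinant converges in $C^2$, in the variables $z$, to $\cA^i_{22}z_i^2+\cA^i_{11}z_{i+1}^2+z_i^2z_{i+1}^2$, with the coefficients taken at the center. Its value and differential vanish at the center. Hence on the box $|z_i|,|z_{i+1}|\le2\sqrt A$ the function $\cA^i$ is convex, and
\begin{equation}\label{convex}
\det\mathrm{Hess}\,\cA^i\geq\mathrm{const}\cdot(z_i^2+z_{i+1}^2).
\end{equation}

We want the new function $\tilde T$ to satisfy
\begin{equation}\label{newT}
\tilde T\equiv-(U_i^++U_i^-)'\pmod l\qquad\text{for }|z_i|\le2\sqrt A.
\end{equation}
Observe that $c_1v_2/v_1=(c_1v_1+c_2v_3)/v_2=c_2v_2/v_3=a_*$. By (a), \eqref{smallc} and \eqref{center}, the function $\tilde a=-\tilde T'$ then satisfies
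\begin{equation}\label{soft}
\tilde a\geq a_*-\nu+2z_i^2=c_1+9\nu+2z_i^2\qquad\text{for }|z_i|\le2\sqrt A.
\end{equation}

\medskip

{\it Step 3 (realization by a small perturbation).} For $2\sqrt A\le|z_i|\le3\sqrt A$, interpolate convexly between $\tilde a$ and $a$. Then add a term $a(y_i)C^{-1}g(z_i/C)$, where $g$ is supported in $[-2,-1]\cup[1,2]$ and $C>3\sqrt A$. We choose the integrals of $g$ over the two intervals, and its first moment, so that \eqref{newT} holds and $\tilde T-T=\zeta'$ with $\zeta$ supported in $|z_i|\le2C$.

The required value of $(\tilde T-T)(y_i)$ can be taken in $[0,l)$, while $a(y_i)w\to\infty$. So $g$ can be taken in a bounded subset of a fixed three-dimensional space, independently of $\tau$ and $C$. Fix $C$ so large that the added term is at most $a(y_i)/2$ in absolute value. Then $\tilde a>A$ for $|z_i|\geq\sqrt A$. We call the interval $|z_i|\le2C$ the {\it $i$-th window of step $k$}.

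In the sector $\pi/8\le\theta\le3\pi/8$ of $\mathsf Q$, the curve of level $y$ is $I=1/\log(y^{-1}\sin2\theta)$. Define a new Hamiltonian by declaring its curve of level $y$ to be
\begin{equation}\label{level}
I=\frac1{\log(y^{-1}\sin2\theta)}+\chi(\theta)\zeta(y),
\end{equation}
where $\chi$ is supported inside the sector and $\int\chi\,d\theta=1$. The time spent in the sector is $\int\partial_yI\,d\theta$. So $T$ is replaced by $\tilde T$.

Put $L=|\log\tau|$. By \eqref{asym} we have $y\zeta'=O(L^{-3})$, whereas $y\partial_y$ of the first term in \eqref{level} is asymptotic to $L^{-2}$. All higher derivatives of \eqref{level} in $(\log y,\theta)$ are bounded by powers of $L$. So \eqref{level} can be solved for $\log y$, and every derivative of the solution in $(I,\theta)$ is bounded by a power of $L$. Where the old and new Hamiltonians differ, each of their derivatives is therefore $O(\tau L^{\mathrm{const}})$. Thus the perturbation tends to zero in $C^\infty$ as $\tau\to0$. From now on we write $T,a$ for $\tilde T,\tilde a$.

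\medskip

{\it Step 4 (the island).} At a visit with $|z_i|\le2\sqrt A$, put $q=y-y_i$ and $p=(U_i^-)'(y)-X$. By \eqref{visit}, \eqref{gen} and \eqref{newT}, the passage to the next of the three windows is given by $p=-\cA^i_1$, $p_+=\cA^i_2$. The slope $m=\delta p/\delta q=(U_i^-)''-r$ satisfies
\begin{equation}\label{slope}
\cA^i_{11}+m=a-r+b^-,\qquad m_+=\cA^i_{22}-\frac{(\cA^i_{12})^2}{\cA^i_{11}+m}.
\end{equation}
The points $q=p=0$ lie on a periodic orbit. It passes through $V$ and lifts to a periodic orbit of the same period in $\tilde\Sigma$.

Let $\Phi$ be its return map, in the coordinates $(q,p)$ of the first window. By convexity, $m\geq0$ implies $m_+\geq0$. By \eqref{center}, along the periodic orbit each of the three passages multiplies $\partial_q$ by $\mathrm{sign}(B)\,v_{i+1}/v_i$. The product of these factors is $1$. Together with \eqref{convex}, this shows that $\Phi$ satisfies the hypotheses of Lemma \ref{WELL}.

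We apply that lemma with $\epsilon$ and $O$ very small, and realize $\Phi'$ by a perturbation supported just before the visit to the first window. The result is $\varphi_k$. It has a new island meeting $V$. The earlier islands are untouched, since their visits have higher levels.

\subsection{Absence of other invariant open sets}
Consider the map $\varphi_k$. A visit is {\it soft} if $a\le A$, and {\it stiff} otherwise. Soft visits occur only in the windows, at $|z_i|\le\sqrt A$. A {\it chain} is a maximal sequence of consecutive soft visits joined by strong excursions. A {\it $j$-triple} consists of soft visits to the first, second and third windows of step $j$, joined by excursions that follow $\gamma_1$ and $\gamma_2$.

\begin{lemma}\label{CHAIN}
Every chain either has at most two visits or is a $j$-triple for some $j\le k$.
\end{lemma}

\begin{proof}
Take three consecutive visits of a chain, with levels $y',y,y''$. By (b), the two excursions follow orbits $\gamma',\gamma''\in\mathcal S$. Equation \eqref{visit} gives
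$$
-T(y)\equiv X(\gamma')+X'(\gamma'')+O(\delta^2).
$$
Let $y$ lie in the $i$-th window of step $j$. Then $T(y)=T(y_i)+O(w)$. Compare with equation \eqref{visit} for the periodic orbit of step $j$. By \eqref{ends} we get $i=2$, and by \eqref{middle} we get $(\gamma',\gamma'')=(\gamma_1,\gamma_2)$. Subtracting the two equations and using \eqref{gen}, we find
$$
\frac{y'-\kappa_1\tau_j}{B(\gamma_1)+O(\delta^2)}+\frac{y''-\kappa_3\tau_j}{B(\gamma_2)+O(\delta^2)}=O(w).
$$
The implied constants do not depend on $j$.

The levels $y',y''$ lie in windows of some steps $j',j''$. Divide the equation by the largest of $\tau_j,\tau_{j'},\tau_{j''}$. It becomes an approximate equality between two of the numbers \eqref{kappa}. If the largest scale is not $\tau_j$, one of them has indices $(0,0)$ and the other does not, which is impossible. Otherwise both must have indices $(1,3)$. So the three visits form a $j$-triple. As this holds for any three consecutive visits, no chain is longer.
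\end{proof}

A $j$-triple is $O(w)$-close to the periodic orbit of step $j$. So it is preceded and followed by passages along the orbit $\gamma$ of that step, from level $y_3+O(w)$ to level $y_1+O(w)$. We call them {\it $j$-passages}. Their intermediate visits have levels much larger than $\tau_j$, and the first and last of these visits are stiff. Comparing levels, we see that two such passages that overlap are nested.

An intermediate visit of the passage that {\it follows} a triple is called {\it hidden}. A visit is {\it deep} if $y<2\tau_k\max\kappa_i$. For $k=0$, every visit is called deep. A deep visit is never an intermediate visit of a $j$-passage.

\begin{lemma}\label{SLOPES}
Start at a deep visit that belongs to no triple. Take a vector with $|r|\le3\nu$, $|r|\le c_1+3\nu$ or $|r|\le2R$, according as the visit is the first of a chain, the second of a chain, or stiff. Then at every later visit that is not hidden,
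\begin{equation}\label{bounds}
\begin{aligned}
&|r|\le2\nu &&\text{at the first visit of a chain},\\
&|r|\le c_1+2\nu &&\text{at the second visit of a chain},\\
&|r|\le R &&\text{in all cases}.
\end{aligned}
\end{equation}
The bounds \eqref{bounds} also hold for the vectors tangent to $W^u$.
\end{lemma}

\begin{proof}
We argue by induction along the orbit. By \eqref{soft}, the weaker bounds in the hypothesis give
\begin{equation}\label{gap}
a-r\geq c_1+6\nu,\qquad a-r\geq6\nu,\qquad a-r\geq6\nu+\frac1{\nu B_0^2}
\end{equation}
in the three cases. Apply \eqref{ric} and (a) to the next excursion. In all cases $|r_+|\le\nu+1/(5\nu B_0^2)\le R$. If the next visit is the second of a chain, then (b) gives
$$
|r_+|\le\nu+\frac{(c_1+\nu)^2}{c_1+5\nu}\le c_1+2\nu.
$$
If it is the first of a chain, then either the present visit is stiff or $|B|>1/\nu$. In both cases $|r_+|\le2\nu$. For $W^u$, the first visit has $r=b^+$.

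By Lemma \ref{CHAIN}, it remains to go from the third visit of a $j$-triple that is not hidden to the end of the following passage. Consider the maximal run of $j$-triples, joined by $j$-passages, that leads to this triple. The $j$-passage preceding the run starts at a visit $v$ of level $y_3+O(w)$. By maximality, $v$ belongs to no triple. By the nesting of passages, $v$ is not hidden and is not earlier than the initial visit. So \eqref{gap} holds at $v$. By \eqref{slope} and \eqref{smallc}, the first visit of the run has
$$
m\geq\frac{c\,c_2}{c_1}-\frac{c^2}{5\nu}-o(1)>0.
$$

By convexity and Lemma \ref{WELL}, we have $m\geq0$ throughout the run, except near the island, where $m\geq-O(\epsilon)$. At the third visit of each triple of the run we therefore have $\cA^3_{11}+m\geq c\,c_1/(2c_2)$. Now \eqref{ric}, applied to the whole $j$-passage, gives $|r_+-b^+|\le3c<\nu$. So $|r_+|\le2\nu$ at its end.
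\end{proof}

The construction is symmetric under reversal of time, with $\xi'/\eta=a-r$ in place of $r$. So Lemma \ref{SLOPES} also holds for $\varphi_k^{-1}$ and $W^s$.

\begin{lemma}\label{DENSE}
Let $V$ be a nonempty open set disjoint from the collar and from the islands of steps $1,\dots,k$. Then $V$ contains a transversal homoclinic point of $\varphi_k$.
\end{lemma}

\begin{proof}
We use induction on $k$. We may always replace $V$ by an open subset of one of its iterates.

\medskip

{\it Step 1 (a good starting place).} Suppose that $V$ meets no stable separatrix. Then some orbit through $V$ makes a deep visit. For $k=0$, otherwise the iterates of a horizontal segment in $V$ would contradict (d). For $k>0$, otherwise the orbits through $V$ would be orbits of $\varphi_{k-1}$, and $V$ would meet $W^s$ by induction.

Before Lemma \ref{WELL} is applied, the function $qp$ increases strictly along runs of $k$-triples, except on the periodic orbit. This follows from the convexity of the $\cA^i$. So the periodic orbit is the only run that is infinite in both directions. After the perturbation, all such runs stay in $O$, and hence in the closure of the new island. Therefore a recurrent orbit through $V$ makes a deep visit outside all triples: if its deep visit lies in a run, take the visit $v$ preceding the run.

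So we may assume that all points of $V$ are about to make a deep visit that belongs to no triple. We place $V$ in a region where $s$ is comparable to $d$, and use the coordinates $(X,y)$ there. Choose a segment $\Gamma\subset V$ on which $X$ is constant and almost every point is recurrent.

\medskip

{\it Step 2 (expansion).} At a recurrent point of $\Gamma$, consider the vectors with $\eta=1$ and $|r|\le\nu$. Each return to $V$ carries the interval in the hypothesis of Lemma \ref{SLOPES} into the smaller interval \eqref{bounds}. So it contracts the projective metric by a fixed factor, as in \cite{Wo}. Hence at deep visits the length of the image interval $[r^-,r^+]$ tends to zero.

Preservation of area gives $\eta^+\eta^-(r^+-r^-)=2\nu$. The numbers $\eta^\pm$ have the same sign, since $r$ stays finite on the interval. The tangent vector of $\Gamma$ has $\eta=(\eta^++\eta^-)/2$, so $|\eta|\to\infty$ along deep visits.

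\medskip

{\it Step 3 (density of the separatrices).} Let $x$ be a recurrent interior point of $\Gamma$, with return times $n_j$ to $V$. Follow the curve $\varphi_k^{n_j}(\Gamma)$ from $\varphi_k^{n_j}(x)$ in the direction of decreasing $y$. Its points are about to make deep visits, so $|dX/dy|\le R$ by Lemma \ref{SLOPES}. Thus $X$ varies by at most $R\delta^2$, and the curve remains a graph over $y$ in our coordinate region. It cannot reach the separatrix $y=0$, so it ends before that.

Hence, for one of the two halves of $\Gamma$ and for infinitely many $j$, the integral of $|\eta|$ over that half at time $n_j$ is at most $\delta^2$. This contradicts Step 2 and Fatou's lemma.

Therefore $V$ meets a stable separatrix. Since $T$ and $a$ tend to infinity as $y\to0$, the iterates of a transversal arc accumulate in $C^1$ on an adjacent unstable separatrix. By (c), $V$ meets $W^s$. Thus $W^s$ is dense in $V$. By symmetry, so is $W^u$.

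\medskip

{\it Step 4 (intersection).} As $V$ meets $W^s$, we may assume that its points are about to make visits below all windows. These visits are deep and stiff. By Lemma \ref{SLOPES}, the arcs of $W^u$ in $V$ have $|r|\le R$. The arcs of $W^s$ have $|a-r|\le R$, and so $|r|>2R$. Two dense families of arcs with these slopes intersect transversally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SURF}]
Enumerate a basis of open sets of the complement of the collar. At step $k$, take the first of them that meets no island constructed so far. Lemma \ref{DENSE} provides the homoclinic orbit needed for the inductive step. We make $\varphi_k$ so close to $\varphi_{k-1}$ in $C^k$ that the sequence converges in $C^\infty$ to a diffeomorphism $\varphi$ isotopic to $\varphi_0$. The area form, the collar and every island once created remain unchanged. So $\varphi$ has the required properties.
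\end{proof}

\section{Products of Dehn twists}

\subsection{}
Let $n\geq2$. A positive or negative Dehn twist along a parametrized Lagrangian sphere $L$ is the time-one map of a compactly supported Hamiltonian that is smooth outside $L$ and equals $\pm\pi N+\mathrm{const}$ near $L$. Here $N$ is the round norm in a Weinstein neighborhood of $L$. Any two such Hamiltonians with the same sign give Hamiltonian isotopic maps, by linear interpolation.

It is well known that the twist along a matching cycle of a Lefschetz fibration covers a half twist \cite{AMP, Se}. We need a version of this fact in which the connection is exactly flat.

Mercator coordinates identify the part of $T^*S^n$ away from the poles with $\R^2\times T^*S^{n-1}$. Write its points as $(z,w)$, where $z=(s,p)$, and put $\mu=|w|$. Then $N=\cosh s\,\sqrt{p^2+\mu^2}$, and $\mu^2$ is smooth on all of $T^*S^n$.

Choose a convex function $\kappa(\mu)$ equal to $1/4$ near $0$ and to $\mu$ for $\mu\geq1/2$. The time-$\pi$ map $\iota$ of $Y_0=N-\kappa(\mu)$ is the antipodal map composed with the time-$\pi$ map of $-\kappa(\mu)$. It is smooth everywhere, and
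$$
\iota(z,w)=(-z,\vartheta(w)).
$$
The map $\vartheta$ is the identity for $\mu\geq1/2$. For $\mu>0$ it moves each point along its orbit under the circle action generated by $\mu$. Finally, put $y(z)=\cosh s\,\sqrt{p^2+1}-1$.

\begin{lemma}\label{MODEL}
There are $s_0>0$ and a compactly supported Hamiltonian diffeomorphism $\Psi$ of $T^*S^n$, preserving $\mu$ and commuting with $\iota$, such that $Y=Y_0\circ\Psi$ has the following properties on $\{\mu\le1\}$.

(i) For $\mu\geq3/4$, the sets $\{Y\le3\}$ and $\{y\le3\}$ coincide, and $Y=y$ on them.

(ii) In the band $|s|\le s_0$, the sets $\{Y\le c\}$ and $\{y\le c\}$ coincide for all $c\in[1,3]$.
\end{lemma}

\begin{proof}
For fixed $\mu$, regard $Y_0$ as a Hamiltonian on the $z$-plane. Let $e_\mu(t,c)$ be its trajectory of energy $c$ that starts on the half-axis $s=0$, $p>0$. For $c\in[1/2,4]$ and $t$ near $0$ or $\pi$, it depends smoothly on $\mu^2\geq0$.

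The maps $e_\mu\circ e_1^{-1}$ are odd, preserve area and the axis $s=0$, and pull $Y_0$ back to $y$. They are defined on two rectangles for all $\mu$. For $\mu\geq1/2$ the flow is a circle action with fixed point $0$, and they are defined on the whole disc $\{y\le4\}$. They are smooth at $0$, being the equivariant extensions of odd diffeomorphisms of the axis.

As a family in $\mu^2$, these maps are generated by even Hamiltonians that vanish on the axis. Cut the Hamiltonians off. We get compactly supported, odd, area preserving maps $\Psi_{\mu^2}$ of the plane that preserve the axis, with $\Psi_1=\mathrm{id}$. They agree with $e_\mu\circ e_1^{-1}$ on slightly smaller rectangles for all $\mu$, and on a slightly smaller disc for $\mu\geq3/4$.

Let $G_u(z,\mu^2)$ generate the isotopy $\Psi_{1+u(\mu^2-1)}$, $0\le u\le1$. Cut it off for $\mu>1$ and regard it as a Hamiltonian on $T^*S^n$. It is $\iota$-invariant, and its time-one map $\Psi$ acts on $z$ by $\Psi_{\mu^2}$. This gives (i). It also gives (ii) on the axis, with $Y=y$ on the rectangles. By compactness, (ii) holds for small $s_0$.
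\end{proof}

The Hamiltonian flow of $Y$ transports the fibers $\{z\}\times\{\mu\le1\}$ over the half-axis $s=0$, $p>0$. It makes the set $\{1\le Y\le3,\ \mu\le1\}$ a flat symplectic bundle over the annulus $\{1\le y\le3\}$. By Lemma \ref{MODEL}, the flat structure is the product one in the band and for $\mu\geq3/4$. Adding the product over the inner part of the band, we get a flat bundle over
$$
\{y\le3\}\setminus(\Delta^+\cup\Delta^-),\qquad\Delta^\pm=\{y<1,\ \pm s>s_0\}.
$$
Its holonomy around each hole is $\vartheta^{\pm1}$. The rest of $\{Y\le3,\ \mu\le1\}$ consists of two parts exchanged by $\iota$. We say that they lie over $\Delta^\pm$.

Let $\psi$ be a function with $\psi'=\pm\pi$ on $(-\infty,3/2]$ and $\psi=0$ on $[2,\infty)$. The time-one map of $\psi(Y)$ equals $\iota^{\pm1}$ on $\{Y\le3/2\}$. It is an automorphism of the flat bundle, and it covers the half twist generated by $\psi(y)$.

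\subsection{}
Let $L_1,\dots,L_m$ be parametrized Lagrangian spheres in a Liouville domain $(W^{2n},\lambda)$. After Hamiltonian isotopies they are pairwise transversal and have no triple points. We now find one fiber for all of them.

\begin{lemma}\label{FIBER}
Assume that every Weinstein fillable contact manifold of dimension $2n-3$ has an integrable contact form. Then there exist a Liouville domain $(F^{2n-2},\lambda_F)$ containing Lagrangian spheres $V_i$, a disc $(D,d\lambda_D)$ with distinct diameters $\ell_i$, and a symplectic embedding $j:D\times F\to\Int W$, such that

(i) $\lambda_F|_{\partial F}$ is integrable, and $j^*\lambda-\lambda_D-\lambda_F$ is exact;

(ii) $j^{-1}(L_i)=\ell_i\times V_i$. After an isotopy of the parametrization, $L_i$ has a Weinstein neighborhood whose Mercator coordinates agree with $j$ near $\ell_i\times V_i$, with $\ell_i$ as the $s$-axis.
\end{lemma}

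\begin{proof}
{\it Step 1 (a thin fiber).} Fix distinct lines $\ell_i$ through $0\in\R^2$. At each point of $L_i\cap L_j$ choose a Darboux chart $\R^2\times\mathbb C^{n-1}$ in which $L_i=\ell_i\times\R^{n-1}$ and $L_j=\ell_j\times\sqrt{-1}\,\R^{n-1}$. Isotope the parametrizations so that these points lie on the equators $V_i$, and so that near them the Mercator splitting is the splitting of the chart. Choose Weinstein neighborhoods that agree with the charts.

The slices $z=0$ of these neighborhoods then fit together. Their union contains a plumbing $(F_0,\lambda_0)$ of the bundles $T^*V_i$, which is a Weinstein domain and retracts onto $V=\bigcup V_i$. For a small disc $D$ we get an embedding of $D\times F_0$ that satisfies (ii).

\medskip

{\it Step 2 (a convex fiber).} The closed form $\theta=\lambda|_{F_0}-\lambda_0$ need not be exact, so $\partial F_0$ need not be convex for $\lambda$. Extend $\theta$ to a closed form on the completion of $F_0$, pulled back from $\partial F_0$ near infinity. A sufficiently large subdomain is a Liouville domain for all the forms $\lambda_0+t\theta$, $0\le t\le1$. By Gray stability, its boundary with the form $\lambda_0+\theta$ is contactomorphic to $\partial F_0$. Enlarge this domain within its own completion so that the boundary form becomes integrable. We obtain a Liouville domain $(F,\lambda_F)$ that is the union of $(F_0,\lambda)$ and a collar.

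\medskip

{\it Step 3 (embedding).} We use the twisting construction of Nash and Gromov \cite{Gr}. Shrinking the collar gives an isotopy of embeddings $e_t:F\to F$, fixed near $V$, with $e_0(F)\subset\Int F_0$ and $e_1=\mathrm{id}$. Put $\lambda^t=e_t^*\lambda_F$. By Step 1, the product of $(F,d\lambda^0)$ with a disc embeds into $W$.

We can pass from $\lambda^0$ to $\lambda^1$ by finitely many steps $\lambda'\mapsto\lambda'+\chi^2dg$, through forms with symplectic differential, where each $\chi$ vanishes near $V$. Indeed, subdivide the path and use a partition of unity to write the increments as sums of $C^1$-small terms $f\,dx$. Each such term equals
$$
\tfrac14(f/\varepsilon+\chi_0)^2\,d(\varepsilon x)+\tfrac14(f/\varepsilon-\chi_0)^2\,d(-\varepsilon x),
$$
where $\varepsilon=\|f\|_{C^1}$ and $\chi_0$ is a fixed cut-off equal to $1$ on the support of $f$.

For one step, the graph of $\sqrt{2/K}\,\chi\,e^{\sqrt{-1}Kg}$ lies in $D\times F$ when $K$ is large. The form $d\lambda_D+d\lambda'$ restricts to $d(\lambda'+\chi^2dg)$ on it. Its normal bundle is trivialized by the factor $D$. By the symplectic neighborhood theorem, the graph extends to an embedding of its product with a smaller disc, equal to the identity near $V$. We work throughout on a slightly larger domain than $F$, and shrink it a little at each step.

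The composition of these embeddings is $j$. It has not changed near $V$, and the rest of $F$ is mapped over $F_0\setminus V$. So (ii) holds when $D$ is small. The closed form $j^*\lambda-\lambda_D-\lambda_F$ vanishes on $0\times V$, so it is exact.
\end{proof}

\subsection{}
Adding an exact form to $\lambda$, we may assume that $j^*\lambda=\lambda_D+\lambda_F$. Let $\beta=\lambda_F|_{\partial F}$. On a thin collar $\mathcal C$ of $\partial F$, disjoint from $V$, we have $\lambda_F=\rho\beta$, where $\rho$ is the Liouville coordinate. Fix two interior values $\rho_1<\rho_2$ of $\rho$.

\begin{proposition}\label{FLAT}
Under the assumption of Lemma \ref{FIBER}, any product of positive and negative Dehn twists along $L_1,\dots,L_m$ is Hamiltonian isotopic to a map $f$ with the following properties, for some smaller disc $D'\subset D$.

(i) On $D\times\mathcal C$, the map $f$ is the time-one map of a Hamiltonian $H_t(z,\rho)$ that vanishes for $z\notin D'$.

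(ii) The tubes of $f$ are dense in the complement of $D'\times\{\rho_1\le\rho\le\rho_2\}$. Inside $D\times\mathcal C$ they can be chosen so that $\rho$ is constant on their fibers, and so is $|z|$ where $z\notin D'$.
\end{proposition}

\begin{proof}
{\it Step 1 (the flat bundle).} We place a copy of the model $\{Y\le3,\ \mu\le1\}$ near each $L_i$. First apply the cotangent lift of a diffeomorphism of $S^n$ that contracts the coordinate $s$ linearly on the range of $\{y\le3\}$. Then multiply all covectors by a small $\varepsilon$, and rescale the Hamiltonians accordingly. These maps are conformally symplectic and respect the Mercator splitting. The disc $\{y\le3\}$ becomes a thin star-shaped disc $\Sigma_i$ along $\ell_i$, contained in a smaller round disc $D'\subset D$.

By item (i) of Lemma \ref{MODEL}, we can extend the model by the product of $\Sigma_i$ with the rest of $F$. Call the result $E_i\subset W$. For small $\varepsilon$, the discs $\Sigma_i$ meet only within their bands. The sets $E_i$ meet only over these intersections, where each of them is the product given by $j$.

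Choose a smooth star-shaped disc $\Sigma'\subset\bigcup\Int\Sigma_i$ that contains all the discs $\{y_i\le2\}$ in its interior. Remove from it smooth discs $\hat\Delta_i^+$ and $\hat\Delta_i^-=-\hat\Delta_i^+$, slightly larger than $\Delta^\pm_i$. Over the resulting planar surface $\Sigma$, the set $E=\bigcup E_i$ is a flat symplectic bundle with fiber $F$. Let $\hol$ be its holonomy, and let $\partial_0=\partial\Sigma'$.

The time-one maps $f_i$ of $\psi(Y_i)$ are automorphisms of this bundle. Their product covers a map $\sigma$ that is the identity near $\partial_0$ and equals $z\mapsto-z$ near each $\hat\Delta_i^\pm$. The product is the identity over $\partial_0$, so $\hol\circ\,\sigma_*=\hol$.

\medskip

{\it Step 2 (the new monodromy).} Apply Theorem \ref{SURF}. Near $\partial\Sigma$ the map $\varphi=\sigma$ preserves both the standard area form and the one given by the theorem. Interpolating there and rescaling, we may assume that the two forms agree near $\partial\Sigma$ and have the same total area. By Moser's theorem we may then assume that $\varphi$ preserves the standard form, and that $\varphi\sigma^{-1}$ is symplectically isotopic to the identity with compact support in $\Int\Sigma$.

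Since $\Sigma$ is planar, this isotopy is generated by a Hamiltonian that is locally constant near $\partial\Sigma$ and zero near $\partial_0$. Extend it by constants, pull it back to $E$, and let $g$ be its time-one map. Then $g f_1\cdots f_m$ is a flat automorphism that covers $\varphi$ and is the identity over $\partial_0$. So it is induced by $\tilde\varphi\times\mathrm{id}$ on $\tilde\Sigma\times F$.

Multiply all these Hamiltonians by a function of $\rho$ equal to $1$ for $\rho\le\rho_1$ and to $0$ for $\rho\geq\rho_2$. They become compactly supported in $W$. Let $f$ be the product of the new time-one maps. Property (i) is clear. The factor $g$ becomes a Hamiltonian diffeomorphism of $W$. The Hamiltonian of $f_i$ is smooth outside the sphere $\Psi^{-1}(L_i)$, and near that sphere it equals $\pm\pi N\circ\Psi+\mathrm{const}$. Hence $f_i$ becomes a Dehn twist, with the sign that we chose in $\psi$. Thus $f$ lies in the required class.

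\medskip

{\it Step 3 (tubes).} Outside the part of $E$ over $\Sigma'$, and for $\rho>\rho_2$, the map $f$ is the identity. Let $F'=F\setminus\{\rho\geq\rho_1\}$. By Theorem \ref{SURF}, it remains to consider the part of $E$ with fiber $F'$ over the following sets.

Over the collar of $\partial_0$, the map $f$ is the identity. Over an island $\Delta$ we have $f^N=\varphi^N\times\mathrm{id}$ on $\Delta\times F'$, because the lifts of $\Delta$ are $\tilde\varphi^N$-invariant. So the products of invariant annuli in $\Delta$ with small tubes in $F'$ are tubes of $f$.

Over $\hat\Delta_i^\pm$, the map $f^2=\iota^{\pm2}$ belongs to the flow of $\kappa(\mu)$. It is the identity where $\mu\geq1/2$. For $0<\mu<1/2$ it preserves the fibers of the tubes that are invariant under the circle action of $\mu$.

Over the collar of $\partial\hat\Delta_i^\pm$ the holonomy is $\vartheta^{\pm1}$. There $f^2$ is the composition of $\vartheta^{\pm2}$ in the fibers with a parallel transport along the circles $I=\mathrm{const}$. The tubes of $F'$ with $\vartheta$-invariant fibers are dense. Their parallel transport along these circles gives tubes of $f$.

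Finally, the bundle is a product over $\mathcal C$. There we use as tubes in $F$ the products of intervals of $\rho$ with tubes of $\beta$. Over $D\setminus D'$ we use round circles in the base. This gives the last assertion of (ii).
\end{proof}

\section{Existence of integrable Reeb flows}

\subsection{}
We can now prove the main result.

\begin{theorem}\label{MAIN}
Let $(M,\mathcal H)$ be a closed connected co-oriented contact manifold of dimension $2n+1$. Suppose that one of the following conditions holds:

(i) $n=1$;

(ii) $(M,\mathcal H)$ is an open book with Weinstein page, whose monodromy is a product of positive and negative Dehn twists;

(iii) $(M,\mathcal H)$ is the boundary of a Weinstein domain.

Then there exist a contact form $\alpha$ with $\ker\alpha=\mathcal H$ and functions $f_1,\dots,f_n\in C^\infty(M)$, independent on an open dense set, such that
$$
[1,f_i]=0,\qquad[f_i,f_j]=0,\qquad i,j=1,\dots,n.
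$$
\end{theorem}

\begin{proof}
By Lemma \ref{GLUE}, it suffices to find an integrable contact form. In dimension one, every contact form on a closed manifold is integrable.

\medskip

{\it Step 1 (dimension three).} By (G), write $M$ as an open book whose page $W$ has connected boundary. Choose loops $c_j$ representing a basis of $H_1(W;\R)$ together with the negatives of its elements. Choose disjoint discs $D_j$ in a collar of $\partial W$ on which the monodromy is the identity. Compose the monodromy with isotopies that carry $D_j$ once around $c_j$.

Apply Theorem \ref{SURF} to $W\setminus\bigcup\Int D_j$, with $G$ trivial. Extend the area form over the discs, and extend $\varphi$ by the identity. The tubes of $\varphi$ are dense in $W$.

It remains to make $\varphi$ exact. Let $\lambda$ be a primitive of the area form. Let $\lambda_j$ be a 1-form supported near $D_j$ and near an arc in the collar from $D_j$ to $\partial W$, such that $d\lambda_j\geq0$ is supported in $D_j$ and has integral $1$. Then $\varphi$ preserves $d\lambda_j$. Up to a fixed automorphism of $H^1(W;\R)$, the class of $\varphi^*\lambda_j-\lambda_j$ is Poincar\'e dual to $c_j$. So these classes span $H^1(W;\R)$ with nonnegative coefficients. Hence there are $t_j\geq0$ such that $\varphi$ is exact for $\lambda+\sum t_j\lambda_j$. After adding an exact form, this primitive is positive on $\partial W$. Lemma \ref{BOOK}, with $K=1$, proves case (i).

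\medskip

{\it Step 2 (induction).} Let $n\geq2$, and assume the theorem in lower dimensions. By (GP), it suffices to treat case (ii). The boundary of the page $W$ is Weinstein fillable. After enlarging $W$, we may therefore assume that $\lambda|_{\partial W}$ is integrable. The assumption of Lemma \ref{FIBER} also holds. So we may take the monodromy $f$ given by Proposition \ref{FLAT}. It is exact, since $H^1(W,\partial W;\R)=0$ for a Weinstein domain of dimension at least four.

Choose a positive function $k(\rho)$ that equals $\rho$ on $[\rho_1,\rho_2]$ and equals $1$ near both ends of the collar $\mathcal C$. Choose a cut-off $\chi(|z|)$ that equals $1$ on $D'$ and $0$ near $\partial D$. The function
$$
K=1+\chi(|z|)\,(k(\rho)-1),
$$
extended by $1$ outside $D\times\mathcal C$, is positive and $f$-invariant. So it is defined on $W_f$. Put $\alpha=(dt+\lambda)/K$.

The function $K$ is constant on the fibers of the tubes in Proposition \ref{FLAT}. Hence the tubes of $\alpha$ are dense outside the mapping torus of $D'\times\{\rho_1\le\rho\le\rho_2\}$. By item (i) of that proposition, this mapping torus is locally the product of $\partial F$ with a domain in the variables $(z,\rho,t)$. On it,
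$$
\alpha=\beta+\frac{dt+\lambda_D}{\rho}.
$$
The differential of the second summand is a symplectic form in the variables $(z,\rho,t)$. Multiply a tube of $\beta$ by a small open set of these variables that is fibered by Lagrangian tori. The product is a tube of $\alpha$. Since $\beta$ is integrable, such tubes are dense. So $\alpha$ is integrable on $W_f$, and Lemma \ref{BOOK} completes the proof.
\end{proof}

\subsection{Examples}
The co-sphere bundle of a closed manifold $Q$ bounds the Weinstein domain $D^*Q$. Its contact forms correspond to positive, fiberwise homogeneous Hamiltonians on $T^*Q\setminus0$. Under homogeneous extension of functions, the Jacobi bracket becomes the Poisson bracket. We obtain the following statement.

\begin{corollary}\label{COT}
For every closed manifold $Q$ of dimension $d\geq2$, there are smooth Poisson commuting functions $H=F_1,F_2,\dots,F_d$ on $T^*Q\setminus0$, positively homogeneous of degree one and independent on an open dense set, with $H>0$.
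\end{corollary}

The corollary applies to hyperbolic manifolds of any dimension, to manifolds with any finitely presented fundamental group, and to simply connected rationally hyperbolic manifolds such as the K3 surface. If $\pi_1(Q)$ has exponential growth, or if $Q$ is simply connected and rationally hyperbolic, then the integrable flow has positive topological entropy by \cite{MS}. For surfaces of higher genus, this gives three-dimensional examples of the kind asked for in \cite[Section 6.3]{CGGM}.

\begin{remark}
Independence of the integrals is understood on an open dense set, as in the definition of contact integrability in \cite{J}. We do not claim that this set has full measure, or that the Hamiltonian of Corollary \ref{COT} is fiberwise convex. We also do not know whether Theorem \ref{MAIN} holds for every closed contact manifold of dimension at least five.
\end{remark}

\end{document}
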